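\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ho}{\mathrm H}
\newcommand{\sst}{\mathrm{ss}}

\begin{document}

\title[Trivectors in dimension nine]{Graded Lie algebras in bad characteristic\\ and classification of trivectors in dimension nine}
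\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $\SL(9)$-orbits of trivectors in dimension 9 over an algebraically closed field of arbitrary characteristic $p$, and we describe their forms over perfect fields. This extends the complex classification of Vinberg and Elashvili and the real classification of Borovoi, de Graaf and L\^e to the primes $2,3,5$, which are bad for $E_8$. For $p=5$ the list does not change. For $p=2$ there are 108 nilpotent orbits instead of 102. For $p=3$ there are infinitely many: 94 isolated orbits and nine one-parameter families. We also determine the semisimple and mixed orbits that are not stable; the stable ones were classified by Rains and Sam.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. A trivector in dimension $n$ is an element of $\bigwedge^3k^n$, and to classify trivectors is to list their orbits under $\GL(n,k)$ or $\SL(n,k)$. Over $\C$ this was done by Reichel, Schouten and Gurevich for $n\le8$ (see \cite{Gu}), and by Vinberg and Elashvili \cite{VE} for $n=9$. For $n\le 8$ fields of small characteristic have also been treated; see Cohen and Helminck \cite{CH} and Noui \cite{No}.

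For $n=9$, Borovoi, de Graaf and L\^e \cite{BGL} obtained the classification over $\R$. Rains and Sam \cite{RS} classified the stable trivectors over any field, and Gruson and Sam \cite{GS} studied the semisimple ones in characteristic different from 2 and 3. Over $\F_2$ there are 349 orbits, found with a computer by Brier and Langevin \cite{BL} and by Hora and Pudl\'ak \cite{HP}.

Both \cite{VE} and \cite{BGL} rest on Vinberg's theory for a $\Z/3\Z$-grading of $E_8$. Levy \cite{Le} extended that theory to good characteristic. But $2,3,5$ are bad primes for $E_8$, and 3 is also the order of the grading. In this paper we remove all restrictions on the characteristic.

\begin{thmA}
Let $\K$ be an algebraically closed field of characteristic $p\ge0$. The non-stable $\SL(9,\K)$-orbits in $\bigwedge^3\K^9$ are those listed in Section \ref{s:tables}. In particular, counting $0$, there are $102$ nilpotent orbits if $p\ne2,3$, and $108$ if $p=2$. If $p=3$, there are $94$ isolated nilpotent orbits and nine one-parameter families.
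\end{thmA}

\begin{thmB}
Let $k$ be a perfect field and $\K=\bar k$. For a trivector $x$, let $R(x)$ be the quotient of its stabilizer in $\SL(9,\K)$ by the unipotent radical, and let $K(x)$ be its component group.
\begin{enumerate}
\item For $x\in\bigwedge^3k^9$, the $\SL(9,k)$-orbits of $k$-points in the orbit of $x$ correspond bijectively to $\Ho^1(k,R(x))$. Every Galois-stable nilpotent orbit has a $k$-point.
\item If $k$ has dimension $\le1$, for instance if $k$ is finite, then every Galois-stable orbit has a $k$-point, and $R(x)$ may be replaced by $K(x)$ in (1).
\item The number of nilpotent $\SL(9,\F_q)$-orbits in $\bigwedge^3\F_q^9$ is $149$ if $q\equiv2\pmod3$, and $149+10(q-1)$ if $q$ is a power of $3$.
\end{enumerate}
\end{thmB}

The stabilizers needed to apply Theorem B are described in Theorem \ref{t:K} and Proposition \ref{p:stab}. We do not treat imperfect fields. For perfect fields of dimension $>1$ we do not decide which Galois-stable non-nilpotent orbits have rational points.

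In small characteristic $\mathfrak{sl}_2$-triples cannot be used, and for $p=3$ there is no homogeneous Jordan decomposition. We use the following tools instead.
\begin{itemize}
\item The Hesselink strata of the null cone do not depend on $p$. So it suffices to find the strata that break up into several orbits.
\item For $p\neq3$, an argument of Richardson reduces this question to the known list of nilpotent orbits of $E_8$.
\item For $p=3$ that argument fails. We locate the degrees in which $\operatorname{ad}e$ loses rank, and we decide by a Hopf algebra argument whether a loss of rank comes from inseparability or from a new modulus.
\item A stratification relative to a closed orbit replaces the Jordan decomposition.
\end{itemize}
We take as known the tables of \cite{VE} and \cite{BGL}, and the data on $E_8$ from \cite{LS} and \cite{St} quoted in Section \ref{ss:facts}. The Hesselink strata of $E_8$ itself in small characteristic were studied by Premet \cite{Pr}. An example of a graded Lie algebra in characteristic 2 with infinitely many unstable orbits appears in \cite{X}.

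Section \ref{s:tables} contains the results and Section \ref{s:general} the general tools. Sections \ref{s:nil} and \ref{s:cent} deal with the nilpotent orbits, Section \ref{s:ss} with the semisimple orbits, and Section \ref{s:mixed} with the mixed orbits. Theorem B is proved in Section \ref{s:galois}.

\subsection{Notation and conventions}
We write $V=\bigwedge^3\K^9$ and $e_{ijl}=e_i\wedge e_j\wedge e_l$. The group of type $E_8$ is $G$, and $\theta\colon\mu_3\to G$ defines the grading $\g=\g_0\oplus\g_1\oplus\g_2$ of its Lie algebra with $G_0=\SL(9)/\mu_3$ and $\g_1=V$. The diagonal torus $T\subset G_0$ is a maximal torus of $G$. Stabilizers are written with a subscript and are reduced, unless we say otherwise.

For a cocharacter $\lambda$, we denote by $W(j)$ the weight spaces of a module $W$. We write $P=LU$ and $P_G=L_GU_G$ for the parabolic subgroups of $G_0$ and $G$ defined by $\lambda$.

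A trivector is \emph{nilpotent} if the closure of its orbit contains $0$, \emph{semisimple} if its orbit is closed, and \emph{mixed} otherwise. It is \emph{stable} if it is semisimple with finite stabilizer.

\section{The tables}\label{s:tables}

\subsection{The nilpotent orbits}
The 101 nonzero complex nilpotent orbits are numbered in \cite[Table 1]{BGL}. Given the characteristic $(a_1,\dots,a_8)$ of one of them, put $x_1=0$ and $x_{i+1}=x_i+a_i$. Let $\lambda$ be the cocharacter of $T$ for which $e_{ijl}$ has weight
\[\tfrac13(x_1+\dots+x_9)-x_i-x_j-x_l.\]
The \emph{stratum} with the same number is $G_0\cdot(V(2)^{\sst}+V({>}2))$, where $V(2)^{\sst}$ is the dense open subset of $V(2)$ defined in Section \ref{ss:strata}. Over $\C$ the strata are the orbits. Supports are defined in Section \ref{ss:supports}.

\begin{theorem}\label{t:nil}
The set of nonzero nilpotent trivectors is the disjoint union of the $101$ strata. Each stratum is a single orbit, with the following exceptions.
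\begin{enumerate}
\item For $p=2$, each stratum of Table \ref{tab:2} consists of two orbits, those of $e$ and $e+v$.
\item For $p=3$, take a stratum of Table \ref{tab:3} and any $e\in V(2)^{\sst}$. Then $\g_0\cdot e$ meets $V(d)$ in a hyperplane; let $v\in V(d)$ lie outside it. Stratum $21$ consists of two orbits, those of $e$ and $e+v$. Each of the other nine strata consists of the orbits of $e+cv$, $c\in\K$, and these are pairwise distinct.
\end{enumerate}
\end{theorem}

\begin{table}[ht]\small
\caption{Exceptional strata for $p=2$; here $ijl$ stands for $e_{ijl}$}\label{tab:2}
\begin{tabular}{|r|l|l|c|c|c|}\hline
No.&Support&$e$&$v$&$K(e)$&$K(e+v)$\\\hline
13&$D_7$&$149+158+239+248+267+347+356$&345&1&$\mu_3$\\
15&$D_7(a_1)$&$129+149+167+236+248+358+457$&168&$\mu_3$&$\mu_3$\\
24&$D_5+A_2$&$139+147+156+248+257+358+367$&145&$\mu_3$&$\mu_3$\\
34&$A_6$&$129+157+168+247+348+356$&345&1&1\\
47&$D_4+A_2$&$129+137+158+248+257+346$&356&1&1\\
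67&$A_3+A_2$&$128+145+267+346+357$&138&1&1\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]\small
\caption{Exceptional strata for $p=3$}\label{tab:3}
\begin{tabular}{|l|c|c|c|c|c|c|c|c||c|}\hline
No.&1&2&4&6&10&14&16, 20&25&21\\\hline
Support&$E_8$&$E_8(a_1)$&$E_8(a_3)$&$E_7$&$E_6+A_2$&$A_8$&$E_6+A_1$&$E_6$&$A_7$\\
$d$&8&8&8&8&8&6&8&8&3\\\hline
\end{tabular}
\end{table}

For example, in characteristic 3 the family in stratum 1 is
\[e_{149}+e_{168}+e_{239}+e_{258}+e_{267}+e_{348}+e_{357}+e_{456}+c\,e_{257}.\]

\begin{theorem}\label{t:K}
For the orbits of Table \ref{tab:2}, the group $K(x)$ is as shown there. For every other nonzero nilpotent orbit it is the group $K$ listed for its stratum in \cite[Table 1]{BGL}, with the following changes, where we read $\mu_6$ as $\mu_2\times\mu_3$.
\begin{enumerate}
\item If $p=2$, the factor of order $2$ disappears in strata $8$ and $27$.
\item If $p=3$, all factors $\mu_3$ and $\mu_9$ disappear, and in stratum $17$ the group $S_3$ is replaced by a group of order $2$.
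\end{enumerate}
\end{theorem}

\subsection{The semisimple orbits}
By \cite{RS}, over any field $k$ the stable trivectors, up to change of basis and scalars, correspond to triples $(C,w,\psi)$. Here $C$ is a curve of genus 2 with Jacobian $J$, $w$ is a rational Weierstrass point, and $\psi\in\ker[\Ho^1(k,J[3])\to\Ho^1(k,G_0)]$.

To list the other semisimple orbits, write $\K^9=A\oplus B\oplus C$, with three consecutive basis vectors in each summand. By a \emph{tensor} we mean an element of $A\otimes B\otimes C\subset V$. It is a \emph{stable tensor} if it is stable under $\SL(A)\times\SL(B)\times\SL(C)$. For a tensor $\varphi$, let $D(\varphi)$ be the determinant of the map $\mathrm{Hom}(A,B)\to\bigwedge^2B\otimes C$, $X\mapsto X\cdot\varphi$. This is Strassen's invariant of degree 9. As in \cite{VE}, put
\[p_1=e_{123}+e_{456}+e_{789},\quad p_3=e_{159}+e_{267}+e_{348},\quad p_4=e_{168}+e_{249}+e_{357}.\]
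For a semisimple $x_0$ with orbit $O$, let $H$ be its stabilizer in $\SL(9)$, and put $N=V/T_{x_0}O$. We denote by $\Delta$ the standard 3-dimensional module of the maximal torus $T_2$ of $\SL_3$, up to an isogeny of $T_2$. We denote by $\Sym^3$ the module of ternary cubic forms.

\begin{theorem}\label{t:ss}
The nonzero semisimple trivectors that are not stable are, up to conjugacy, those of Table \ref{tab:ss}. The $H^\circ$-module $N$ is the one shown, modulo a submodule of weight zero. Two stable tensors are conjugate if and only if they are conjugate under the subgroup of $\SL(9)$ permuting $A,B,C$. A complete invariant is $(\alpha^3,\beta^3)$ up to signed permutations in type III, and $\alpha^3$ up to sign in types IV and V.
\end{theorem}

\begin{table}[ht]\small
\caption{Semisimple orbits that are not stable ($\alpha,\beta\ne0$)}\label{tab:ss}
\begin{tabular}{|l|l|l|l|l|}\hline
Type&$x_0$&$H^\circ$&$N$&Classes\\\hline
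I&stable tensor, $D\neq0$&$T_2$&$\Delta$&3\\
II&stable tensor, $D=0$&$\SL_3$&$\Sym^3$&6\\
III&$\alpha p_3+\beta p_4$, $\alpha^6\ne\beta^6$&$T_2\cdot T_2$&$\Delta\oplus\Delta$&9 (6 if $p=2$)\\
IV, $p\ne2$&$\alpha(p_3-p_4)$&$T_2\cdot\SL_3$&$\Delta\oplus\Sym^3$&18\\
IV, $p=2$&$\alpha(p_3-p_4)$&$\SL_3\cdot\SL_3$&$\Sym^3\oplus\Sym^3$&21\\
V&$\alpha p_1$&$\SL_3^3$&$A\otimes B\otimes C$&25\\\hline
\end{tabular}
\end{table}

\subsection{The mixed orbits}
A \emph{class} in $N$ is either $\{0\}$ or a Hesselink stratum for $H$. We shall see that the classes are as follows.
\begin{itemize}
\item In $\Delta$: the vectors with $0$, $1$ or $2$ nonzero coordinates.
\item In $\Sym^3$: the strata of $0$, $y^3$, $xy^2$, $xy(x+y)$, $y(x^2+yz)$, and the \emph{cuspidal} stratum, that of $x^3+y^2z$.
\item In $A\otimes B\otimes C$: the strata corresponding to the 25 nilpotent parts listed for $p^{6,1}_\lambda$ in \cite[Section 2.3]{BGL}. We call No.~1, which has support $E_6$, the \emph{regular} stratum.
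\item In types III and IV: the pairs of classes of the two summands, ordered if $p\ne2$ and unordered if $p=2$.
\end{itemize}

\begin{theorem}\label{t:mixed}
Let $x_0$ be as in Table \ref{tab:ss}. The orbits whose closure contains $x_0$ correspond bijectively to the classes in $N$. A representative is $x_0+n$, where $n$ is a homogeneous representative of the class, lifted to $V$.

There is one exception. If $p=3$ and the class involves the cuspidal or the regular stratum, then it gives a family of orbits $x_0+n+cv$. The parameter $c\in\K$ is determined up to the action of a finite group on the line.
\end{theorem}

Theorem A is the union of Theorems \ref{t:nil}, \ref{t:ss} and \ref{t:mixed}.

\section{Strata and stabilizers in arbitrary characteristic}\label{s:general}

\subsection{Hesselink strata}\label{ss:strata}
Let a reductive group $H$ act linearly on $N$, and fix an invariant norm on cocharacters. For a cocharacter $\lambda$ and $m>0$, let $N(m)^{\sst}$ be the set of $n\in N(m)$ for which $\lambda$ is optimal in the sense of Kempf. We use the following facts; see \cite{Ke,He,Ses,CP}.
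\begin{itemize}
\item[(S1)] The nonempty sets $H\cdot(N(m)^{\sst}+N({>}m))$, called strata, partition the nonzero nilpotent vectors. Two elements of $N(m)^{\sst}+N({>}m)$ can be conjugate only under the parabolic subgroup of $\lambda$.
\item[(S2)] A vector $n\in N(m)$ lies in $N(m)^{\sst}$ if and only if no cocharacter of $Z_H(\lambda)$ orthogonal to $\lambda$ contracts it to $0$. Equivalently, some semi-invariant of $Z_H(\lambda)^\circ$ whose character is a positive multiple of $\lambda$ is nonzero at $n$. If $N(m)$ has a dense orbit, then any one such semi-invariant defines $N(m)^{\sst}$, which is therefore affine.
\item[(S3)] For a split group and a module defined over $\Z$, the pairs $(\lambda,m)$ that occur do not depend on $p$.
\item[(S4)] A torus or a semisimple element that preserves the line through a nilpotent vector centralizes one of its optimal cocharacters.
\end{itemize}
In particular, in every characteristic the null cone of $V$ has 102 pieces and that of $\g$ has 70, counting $\{0\}$.

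\subsection{Three lemmas}
The first lemma is Richardson's argument \cite{Ri}.

\begin{lemma}\label{l:rich}
Let $p\ne3$, and let $M\supset T$ be a Levi subgroup of $G$, with Lie algebra $\m$. Put $M_0=M\cap G_0$ and $\m_1=\m\cap V$. Every $M_0$-stratum of $\m_1$ lies in an $M$-stratum of $\m$. The intersection of an $M$-orbit with $\m_1$ is a finite union of $M_0$-orbits, each open and closed in it.
\end{lemma}

\begin{proof}
The first assertion is (S4). For $x\in\m_1$, the intersection is homeomorphic to the fixed locus of $\theta$ in $M/M_x$. This locus is smooth, and its tangent space at each point is the image of $\Lie M_0$.
\end{proof}

In the same way, the fixed locus of a torus in an orbit is a finite union of orbits of its centralizer, each open and closed in it. The next lemma measures inseparability.

\begin{lemma}\label{l:tangent}
Let $Q\subset\GL(W)$ be a smooth connected group, and let $\Sigma$ be a torus that normalizes $Q$ and fixes $x\in W$. Let $Q^+\subset Q$ be the subgroup contracted by a general cocharacter $\sigma$ of $\Sigma$. The scheme-theoretic stabilizer of $x$ in $Q^+$ has coordinate ring
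\[\K[z_1,\dots,z_r]/(z_1^{q_1},\dots,z_s^{q_s}),\]
where the $q_i>1$ are powers of $p$ and the $z_i$ are dual to weight vectors of its Lie algebra, of weights $w_i$. The $\sigma$-positive weights of $T_x(Qx)/(\Lie Q)\cdot x$ are exactly $q_1w_1,\dots,q_sw_s$.
\end{lemma}

\begin{proof}
The first assertion is Borel's structure theorem for connected graded commutative Hopf algebras \cite[Theorem 7.11]{MM}.

In $Q/Q_x$, the points that $\sigma$ contracts to the base point form one $Q^+$-orbit, as one sees on tangent spaces. The map $Q/Q_x\to Qx$ is finite and bijective, so the same holds in $Qx$. Thus $T_x(Q^+x)$ is the positive part of $T_x(Qx)$.

Both $\K[Q^+]$ and $\K[Q^+x]$ are graded polynomial rings. The first is free over the second, and its fibre at $x$ is the ring above. Comparing characters, we get an equality of multisets of weights
\[\mathrm{wt}(\Lie Q^+)+\{q_1w_1,\dots,q_sw_s\}=\mathrm{wt}(T_x(Q^+x))+\{w_1,\dots,w_r\}.\qedhere\]
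\end{proof}

For $e\in V(2)$, the torus $t\mapsto t^{-2}\lambda(t)$ fixes $e$ and contracts $e+V({>}2)$ to $e$. We call its weights \emph{degrees}. Thus $\g_0(j)$ and $V(j+2)$ have degree $j$.

\begin{lemma}\label{l:family}
Suppose that $Ue$ has codimension one in $e+V({>}2)$, and that $v\in V({>}2)$ is homogeneous and not tangent to $Ue$ at $e$. Then there is a homogeneous function $f$ on $e+V({>}2)$, with $f(e+cv)=c$, whose fibres are the $U$-orbits.
\end{lemma}

\begin{proof}
Orbits of unipotent groups in affine varieties are closed. Let $f$ be a reduced equation of $Ue$. It is homogeneous and $U$-invariant. Since $Ue$ is smooth, we may assume that $df_e(v)=1$. All coordinates have positive degree, so $f$ is the coordinate along $v$ plus a function of the other coordinates. Hence its fibres are affine spaces. By contraction to $e$, every orbit has dimension at least $\dim Ue$. So every orbit is a fibre.
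\end{proof}

\subsection{Known results on $E_8$}\label{ss:facts}
A Bala--Carter label denotes a Levi subalgebra $\m$ with a distinguished grading, and the orbit of a general $e\in\m(2)$. Let $A_M(e)$ be the component group of the centralizer of $e$ in $M$.
\begin{itemize}
\item[(F1)] (\cite{HS}, \cite[Chapter 22]{LS}.) The Lie algebra $E_6$ has 21 nilpotent orbits for all $p$. In $E_8$, the only nilpotent orbits besides the 70 with Bala--Carter labels are $(A_7)_3$ for $p=3$, and
\[(D_7)_2,\ (D_7(a_1))_2,\ (D_5A_2)_2,\ (A_6)_2,\ (D_4A_2)_2,\ (A_3A_2)_2\]
for $p=2$. These six have connected centralizers, with reductive quotients $1,1,1,A_1,A_1,B_2$.
\item[(F2)] (\cite{LS}.) The group $A_M(e)$ is the same as in characteristic 0, except that it is trivial for $E_7(a_4)$ and $E_8(b_4)$ if $p=2$, and has order 2 for $E_8(b_6)$ if $p=3$.
\item[(F3)] (The tables of \cite{St}.) Let $p=3$. On the modules of dimensions 27 and 56 of $E_6$ and $E_7$, each label has as many Jordan blocks as in characteristic 0. On the adjoint module of $E_8$ it has $\delta$ more, where
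\begin{align*}
\delta=4&\quad\text{for }E_8,\ A_7,\ E_6+A_1,\ 2A_2+2A_1,\\
\delta=2&\quad\text{for }E_8(a_1),\ E_8(a_3),\ E_8(b_6),\ E_7,\ E_6,\ E_6(a_3)+A_1,\ A_5+A_1,\ 2A_2+A_1,
\end{align*}
and $\delta=0$ for all other labels.
\end{itemize}

\section{The nilpotent orbits}\label{s:nil}

\subsection{Supports}\label{ss:supports}
First let $p=0$, fix a stratum, and let $e\in V(2)^{\sst}$. Let $\omega$ be a primitive cube root of unity. The element $\tau=\theta(\omega)\lambda(\omega)$ lies in the reductive group $R=(L_G)_e$. Let $S$ be a maximal torus of $Z_R(\tau)=L_e$; we may assume that $S\subset T$. The \emph{support} $\s$ is the centralizer of $S$ and $\tau$ in $\g$. It is given by a root subsystem, so it makes sense in every characteristic. We have $\s(2)=V(2)^S$, and $\lambda$ defines a distinguished grading of $\s$.

If $\tau\in R^\circ$, then $\tau\in S$ and $\s$ is a Levi subalgebra. We then say that the stratum is of \emph{Levi type}. Otherwise $|R/R^\circ|$ is divisible by 3. This holds for seven orbits of $E_8$, and each contains one stratum that is not of Levi type (see \cite{So} and \cite[Table 6]{VE}):
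\[\begin{array}{c|ccccccc}
\text{No.}&10&14&18&35&38&72&81\\\hline
\s&E_6+A_2&A_8&E_6(a_1)+A_2&E_6(a_3)+A_2&A_5+A_2&3A_2+A_1&3A_2
\end{array}\]
The $G$-orbit that contains a stratum can be read from the characteristic: its Dynkin index is $\frac12\sum(x_i-\bar x)^2$, where $\bar x$ is the mean of the $x_i$. The Levi labels in Tables \ref{tab:2} and \ref{tab:3} occur only in the strata shown there and in strata 32 ($D_5+A_2$) and 73 ($A_3+A_2$). The strata of Levi type with labels $E_8(b_4)$, $E_8(b_6)$, $E_7(a_4)$ are 8, 17, 27.

In any characteristic, a general $e\in\s(2)$ lies in $V(2)^{\sst}$, by (S3) and (S4). For strata of Levi type it also lies in $\g(2)^{\sst}$.

\begin{lemma}\label{l:small}
In strata $10,14,18,21,32,35,38,72,73,81$, the set $V(2)^{\sst}$ is a single $L$-orbit for every $p$.
\end{lemma}

\begin{proof}
In strata 10, 14, 21, 38 we have $L=T$, and the weights of $V(2)$ are linearly independent. In the other cases an element of $V(2)$ consists of the following data, as one reads from the characteristic.
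\begin{itemize}
\item[18:] three vectors in a plane, and four scalars.
\item[32:] a $2\times2$ tensor, a vector in each of its two planes, and three scalars.
\item[35:] a $2\times2\times2$ tensor, vectors in two of its three planes, and two scalars.
\item[72:] two $2\times2$ matrices and three scalars.
\item[73:] two $2\times2$ matrices and one scalar.
\item[81:] two $3\times3$ matrices.
\end{itemize}
In each case there is an open orbit, given in every characteristic by the nonvanishing of the same integral semi-invariants. These are the scalars, the determinants, the pairing of the two vectors in No.~32, and the hyperdeterminant and the values of two binary quadratic forms in No.~35. For $p=0$ the open orbit is $V(2)^{\sst}$. So a product of positive powers of these semi-invariants has character proportional to $\lambda$, and (S2) gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{t:nil} for $p\ne3$}
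Strata of $V$ are irreducible. By Lemma \ref{l:rich}, a stratum that lies in a single $G$-orbit is therefore a single $G_0$-orbit. For $p\ne2,3$ the null cone of $\g$ has 70 pieces and 70 orbits, and we are done. Let $p=2$.

\emph{Step 1: in Table \ref{tab:2}, $e$ and $e+v$ lie in the stratum and are not conjugate.}
Except in No.~15, $e$ is the sum of the simple root vectors of the support, so $e\in V(2)^{\sst}$. In No.~15, an element of $V(2)$ consists of a net $\omega_1,\omega_2,\omega_3$ in $\bigwedge^2\K^4$, a member of the net, and a vector $b\in\K^4$. The three basic semi-invariants say that the Pfaffian is nondegenerate on the net, that it is nonzero on the given member, and that the $b\wedge\omega_i$ are independent. All three conditions hold for $e$. In every case a torus fixing $e$ contracts $e+v$ to $e$, and $e+v$ lies in the same stratum.

In strata 15, 47 and 67, an element of $V(2)$ determines a quadratic form on a 3-dimensional space and a vector in that space. The form comes from the Pfaffian on $\bigwedge^2\K^4$ in Nos.~15 and 67, and from the determinant of $2\times2$ matrices in No.~47. For both $e$ and $e+v$ the form is $y_1y_2+y_3^2$. The vector lies in the radical of the polar form for $e$, but not for $e+v$. By (S1) the two are not conjugate.

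Consider strata 13, 24 and 34. If $e+v$ were conjugate to $e$, then the orbit $Pe$ would contain the line $e+\K v$, and $v$ would be tangent to it. But $v\notin\g_0\cdot e$. Indeed, the sum of the coefficients of the following four monomials vanishes on $\g_0\cdot e$:
\[13\colon\ e_{157},e_{247},e_{256},e_{345};\qquad 24\colon\ e_{145},e_{246},e_{347},e_{356};\qquad 34\colon\ e_{148},e_{156},e_{246},e_{345}.\]
So by Lemma \ref{l:tangent} the weight of $v$ would be $2^aw$, where $a\ge1$ and $w$ is a weight of the stabilizer of $e$ in $\Lie P$. This is impossible in each case.
\begin{itemize}
\item In No.~13, $v$ has degree 5.
\item In No.~34, $v$ has weight 1 for the cocharacter $(1,0,0,1,0,0,-1,-1,-1)$ of $\GL(9)$, which fixes $e$.
\item In No.~24, $v$ has degree 0 and weight 2 for $S=(-1,0,1,2,1,0,-1,-2,0)$. The six root vectors of degree 0 and weight 1 send $e$ to
\[e_{357},\quad e_{247}+e_{357},\quad e_{348}+e_{357},\quad e_{146}+e_{247}+e_{348},\quad e_{146}+e_{256},\quad e_{239}+e_{247}+e_{256},\]
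and these are independent.
\end{itemize}

\emph{Step 2: there are no further orbits.}
By Step 1, six strata of $\g$ contain at least two $G$-orbits each. By (F1), each of them contains exactly two, and every other stratum of $\g$ is one orbit. So only the strata of Table \ref{tab:2} and strata 32 and 73 remain.

In such a stratum, the open $G$-orbit cuts out at most one $G_0$-orbit, and the closed $G$-orbit cuts out a finite union of closed $G_0$-orbits (Lemma \ref{l:rich}). There is only one closed orbit. Indeed, there are finitely many orbits, so they are cones. Hence a closed orbit contains the leading terms of its elements, and meets $V(2)^{\sst}$ in a closed $L$-orbit. The affine variety $V(2)^{\sst}$ has a dense $L$-orbit, and therefore a unique closed one. This settles Table \ref{tab:2}.

In strata 24 and 67 both $e$ and $e+v$ lie in $V(2)$. So in the $G$-strata $D_5+A_2$ and $A_3+A_2$, both $G$-orbits meet $\g(2)^{\sst}$, and the $G$-orbit of an element is determined by its leading term. By Lemma \ref{l:small}, each of the strata 32 and 73 lies in one $G$-orbit, and so is one $G_0$-orbit. \qed

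\subsection{Proof of Theorem \ref{t:nil} for $p=3$}\label{ss:p3}
Let $J_b$ be the Jordan block of size $b$, graded symmetrically, with its operator $e$ of weight 2. If $W$ is a graded $\K[e]$-module, then the cokernel of $e$ on $W\otimes J_b$ is $W/e^bW$, with weights lowered by $b-1$. Hence:
\begin{equation}\label{e:tensor}
\text{if $W/eW$ has weights $\le0$, then the cokernel on $W\otimes J_b$ has weights $\le b-1$.}
\end{equation}
By (F3), the hypothesis holds for the modules of dimensions 27 and 56.

\begin{proposition}\label{p:corank}
Let $p=3$, and let $e$ have a Bala--Carter label. Then $\operatorname{ad}e\colon\g(j)\to\g(j+2)$ is surjective for $j\ge0$, except as follows.
\begin{itemize}
\item For $E_8$, $E_8(a_1)$, $E_8(a_3)$, $E_7$, $E_6+A_1$, $E_6$ it has corank $1$ at $j=6$. For $E_8$ it also has corank $1$ at $j=18$.
\item For $E_8(b_6)$ it has corank $1$ at $j=0$.
\item For $A_7$ it has corank $2$ at $j=1$.
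\end{itemize}
In the first case the cokernel comes from the Levi subalgebra $\m$.
\end{proposition}

\begin{proof}
For a label $X+A_1$ we have $\g=\mathfrak e_7\oplus\mathfrak{sl}_2\oplus(56\otimes J_2)$. By \eqref{e:tensor}, the coranks for $j\ge0$ are those of $X$. This reduces the five such labels in (F3) to $E_6$ and to labels with $\delta=0$.

Since $\g$ is self-dual, a loss of rank at $j$ entails the same loss at $-j-2$. So the coranks for $j\ge0$ add up to at most $\delta/2$, and it suffices to exhibit the losses listed.

For $E_8$, $E_8(a_1)$, $E_8(a_3)$, $E_7$ and $E_6$ we have $\dim\m(6)=\dim\m(8)$, while the nonzero element $e^{[3]}\in\m(6)$ commutes with $e$. For $E_8$ the same argument applies to $e^{[9]}\in\g(18)$.

For $E_8(b_6)$, the stabilizer of $e$ in $L_G$ is a finite group scheme, which specializes from a group of order 6 because the action on stable points is proper \cite{Ses}. It has two points by (F2). So it is not smooth, and $\g(0)\to\g(2)$ is not bijective.

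For $A_7$ we use stratum 21, with $e=e_{149}+e_{158}+e_{167}+e_{239}+e_{248}+e_{257}+e_{346}$. The linear form on $V(3)$ with value $1$ on $e_{139},e_{148},e_{157}$ and $-1$ on $e_{238},e_{247},e_{345}$ vanishes on $\g_0(1)\cdot e$. Its $S$-weight is nonzero. An element of $(L_G)_e$ inverts $S$ and gives a second such form on $\g(3)$, of opposite $S$-weight.
\end{proof}

In the last case the second form does not belong to $V(3)$, because the homomorphism $\theta\lambda\colon\mu_3\to S$ acts on $V(3)$ with weight 1. We now prove the theorem, with $e$ general in $\s(2)$.

\emph{Step 1: $V(2)^{\sst}=Le$.}
By Lemma \ref{l:small} we may assume that the stratum is of Levi type and is not No.~21. For $A_7$, the cokernel of degree 1 is not tangent to $U_Ge$, by Lemma \ref{l:tangent}. So the additional orbit of (F1) lies in the $G$-stratum $A_7$, and every other $G$-stratum is one orbit. Thus $\g(2)^{\sst}=L_Ge$. In No.~17 we have $V(2)=\g(2)$ and $L=L_G$, and we are done.

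In the remaining cases $\g_0(0)\cdot e'=V(2)$ for all $e'\in V(2)\cap\g(2)^{\sst}$. So this irreducible set is one $L$-orbit. It is defined by a semi-invariant of $L$ with character proportional to $\lambda$, and equals $V(2)^{\sst}$ by (S2).

\emph{Step 2: the cokernel of $\Lie U\to V({>}2)$.}
We claim that it is zero outside Table \ref{tab:3}. In Table \ref{tab:3} it is spanned by one vector $v\in V(d)$, together with a vector of degree 18 in No.~1. For Levi type this is Proposition \ref{p:corank}.

Six of the other seven supports have the form $X+A_2\subset E_6+A_2$. In nonzero weights, $\g$ is the sum of $\mathfrak e_6$, $\mathfrak{sl}_3$ and two modules $27\otimes J_3$. By \eqref{e:tensor}, only $\mathfrak e_6$ can contribute to the cokernel in weights $>2$. By Proposition \ref{p:corank} it does so only for $X=E_6$, that is, in No.~10.

For the support $A_8$, the algebra $\g$ is in nonzero weights the sum of $\mathfrak{sl}_9$ and two copies of $\bigwedge^3J_9$. The first summand contributes nothing. By Pieri's rule, $\bigwedge^3J_9$ is the cohomology of the Grassmannian $\mathrm{Gr}(3,9)$, with $e$ acting as the hyperplane class, and with codimension $i$ in weight $2i-18$. In characteristic 3 the cokernel is
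\[\K[c_2,c_3]/(c_2^4,\ c_3^3-c_2^3c_3).\]
Its only class of weight $>2$ is $c_2^3c_3^2$, of weight 6. The homomorphism $\theta\lambda$ acts on the two copies with weights 1 and 2, so exactly one of the two classes lies in $V$.

If the cokernel is zero, then $Ue$ is open and closed in $e+V({>}2)$, and the stratum is one orbit. From now on we consider Table \ref{tab:3}.

\emph{Step 3: $v$ is not tangent to $Ue$, and $Ue$ has codimension one.}
We use Lemma \ref{l:tangent}. In Nos.~14 and 21 the degree of $v$ is 4 and 1, which is prime to 3. In the other cases $v$ has degree 6 and $S$-weight 0. If it were tangent, there would be a nilpotent generator $z$ of degree 2 and $S$-weight 0. For Levi type this is impossible, because $\s(2)\cap\g_0=0$. In No.~10 take
\[e=e_{149}+e_{158}+e_{167}+e_{239}+e_{248}+e_{257}+e_{347}+e_{456}.\]
Its stabilizer in $\g_0(2)$ is spanned by the matrix $Y=E_{23}+E_{56}-E_{78}$. We have $Y^2=0$, and $Y\cdot e=0$ over $\Z$. So the group $\{1+cY\}$ fixes $e$, and $z$ is not nilpotent.

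It remains to compute the codimension in No.~1. Here $U_Ge=e+\g({>}2)$. The centralizer of $e$ in $\Lie U_G$ has degrees $2,6,14,18,22,26,34,38,46,58$, and the cokernel has degrees 6 and 18. By Lemma \ref{l:tangent}, the relations of the stabilizer scheme in $U_G$ are the cubes of the generators $z_{(2)}$ and $z_{(6)}$ of degrees 2 and 6. The stabilizer scheme in $U$ is its $\mu_3$-fixed subscheme, with ring $\K[z_{(6)},z_{(18)}]/(z_{(6)}^3)$. It has dimension 1, and $\dim U=\dim V({>}2)=36$. So the codimension is one.

\emph{Step 4: conclusion.}
By Step 1 and Lemma \ref{l:family}, the orbits in the stratum are the orbits of $L_e$ on the line of values of $f$. The group $L_e$ acts on this line by a character. In No.~21 the character is nontrivial on $S$, so there are two orbits.

In the other cases it is trivial on $S$, hence on $L_e^\circ$. The group $L_e$ is connected except in No.~4; this is shown in the first part of Section \ref{s:cent}, which uses only Step 1. In No.~4 we may take $e$ regular in $E_7+A_1$. Then $L_e$ is generated by the central involution of that subgroup, and the cokernel comes from $\mathfrak e_7$, which this involution fixes. So the character is trivial, and the orbits of $e+cv$ are distinct. \qed

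\section{The centralizers of the nilpotent orbits}\label{s:cent}

We prove Theorem \ref{t:K}. For $e\in V(2)^{\sst}$ the stabilizer in $G_0$ is $L_e\ltimes U_e$. The group $U_e$ is connected, because $\lambda$ contracts it.

\emph{General elements of $\s(2)$.}
For the seven strata that are not of Levi type, $L_e$ is computed from the proof of Lemma \ref{l:small}, in the same way for all $p$. Its components come from a diagonalizable 3-group, and in No.~35 also from the exchange of the two summands of the $2\times2\times2$ tensor. This agrees with the theorem.

Let the stratum be of Levi type, and put $M=Z_G(S)$. Then $S$ is a maximal torus of $L_e$. The group $L_e$ is reductive, because $Le$ is closed in the affine variety $V(2)^{\sst}$. The normalizer $N_L(S)$ preserves the dense orbit in $\s(2)$. So there is an exact sequence
\[1\to A_M(e)\to L_e/L_e^\circ\to W_S/W_e\to1,\]
where $W_S=N_L(S)/Z_L(S)$ does not depend on $p$, and $W_e$ is the Weyl group of $L_e^\circ$.

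For a subtorus $S'\subset S$ of corank one, the dimension of the stabilizer of $e$ in $Z_L(S')$ can only grow under reduction modulo $p$. Hence $W_e$ contains all the reflections that it contains in characteristic 0. It contains no others if $Le$ is open in $V(2)$, since then $\dim L_e$ is unchanged. In that case only $A_M(e)$ can change, and (F2) gives the exceptions 8, 17 and 27. For $p=2$ and strata 15, 24, 47, 67, the orbit $Le$ is not open, so $W_e$ is strictly larger than in characteristic 0. The component group had order 2 there, so it is now trivial.

The group $K(e)$ is a central extension of $L_e/L_e^\circ$ by the image of the scalar matrices $\mu_3(\K)$. For $p\ne3$, whether these lie in a maximal torus of the stabilizer does not depend on $p$. For Levi type, the factor $\mu_3$ in \cite[Table 1]{BGL} is this image. Indeed, it centralizes $S$ by \cite[Section 6]{BGL}, and $A_M(e)$ has no central element of order 3. This proves the theorem for the orbit of $e$.

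\emph{The orbits of $e+v$ for $p=2$.}
These lie in the six additional orbits of (F1). The stabilizer in $G_0$ is the group of fixed points of an automorphism of order dividing 3 on a connected group with reductive quotient $1$, $A_1$ or $B_2$. So it is connected. It is unipotent in Nos.~13, 15 and 24, which gives $K=\mu_3$. In Nos.~34, 47 and 67 the scalars $\mu_3$ lie in the following tori, which fix $e+v$:
\[(1,-2,1,1,-2,1,1,-2,1),\quad(1,1,-2,-2,-2,4,1,1,-2),\quad(2,2,2,-1,-1,-1,-1,-4,2).\]

\emph{The orbits of $x=e+cv$ for $p=3$.}
The stabilizer of $x$ maps onto the subgroup of $L_e$ that fixes $c$. This is all of $L_e$ in the nine families. In No.~21 with $c\ne0$ it is the subgroup of $T$ fixing $e$ and $e_{345}$, which is trivial. It remains to show that the kernel $U_x$ is connected.

We solve $ux=x$ degree by degree. The equation along $v$ holds automatically, by the invariance of $f$. Except in No.~1, the other equations have independent linear parts, so $U_x$ is an affine space. In No.~1 there remain two coordinates $z_{(6)},z_{(18)}$ and one cubic equation in $z_{(6)}$. The Lie algebra of the stabilizer scheme contains the independent elements $x^{[3]}$ and $x^{[9]}$. So this group scheme is nowhere reduced, the cubic has a triple root, and $U_x$ is connected. \qed

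\section{The semisimple orbits}\label{s:ss}

We prove Theorem \ref{t:ss}, and we find the action of $H/H^\circ$ on the strata of $N$.

\subsection{Maximal tori}
Let $x_0\ne0$ be semisimple and not stable. Then $H$ is reductive of positive dimension. Let $S$ be a maximal torus of $H$, which we may take diagonal. By the remark after Lemma \ref{l:rich}, the $Z(S)$-orbit of $x_0$ is closed. So $x_0\in V^S$ is stable for $Z(S)/S$. Stability is an open condition over $\Z$ \cite{Ses}. Hence $S$ is also a maximal torus of the stabilizer of a complex semisimple trivector. By \cite[Section 7.3]{BGL} there are three possibilities up to conjugacy.
\begin{itemize}
\item $S$ has rank 2, and $V^S=A\otimes B\otimes C$.
\item $S$ has rank 4, and $V^S$ is spanned by the monomials of $p_3$ and $p_4$.
\item $S$ has rank 6, and $V^S$ is spanned by the monomials of $p_1$.
\end{itemize}
Their stable points are, up to conjugacy, the elements of Table \ref{tab:ss}. Conversely, these elements have closed orbits, since an optimal cocharacter could be chosen in $Z(S)$ \cite{Ke}. Two of them are conjugate only if they are conjugate under the normalizer of $S$, because the maximal tori of $H$ are conjugate.

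\begin{lemma}\label{l:sep}
In nonzero $S$-weights, the map $\g_0\to V$, $X\mapsto X\cdot x_0$, has kernel $\Lie H$ and image $T_{x_0}O$.
\end{lemma}

\begin{proof}
The $S$-weights of $\g$ are projections of roots of $E_8$. They lie in the dual of the lattice $A_2$, $2A_2$ or $E_6$. So the nonzero ones have squared length between $2/3$ and $2$, and none is $p^a$ times another with $a\geq1$. Hence $s=0$ in Lemma \ref{l:tangent}.
\end{proof}

\subsection{The normal modules}
Suppose that $\K^9=A'\otimes B'$ with $\SL(B')\subset H$, and consider the natural surjection $V\to\bigwedge^3A'\otimes\Sym^3B'$. Every nonzero submodule of $\Sym^3B'$ contains its highest weight. This is not a weight of $\mathfrak{gl}_9$, nor, by Lemma \ref{l:sep}, of $T_{x_0}O$. So we obtain a surjection
\begin{equation}\label{e:cubic}N\to\Sym^3B'.\end{equation}

\emph{Rank 2.} The nonzero weights of $\g_0$ form a root system $A_2$, each with multiplicity 9. They have the same multiplicity in $V$, whose other nonzero weight spaces are $\bigwedge^3A$, $\bigwedge^3B$, $\bigwedge^3C$. The six $9\times9$ determinants are invariants of degree 9, permuted by $S_3$. Such an invariant is unique up to a scalar over $\mathbb Q$, so they all equal $\pm D$.

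If $D(x_0)\neq0$, then $H^\circ=S$ and $N$ is $\Delta$ in nonzero weights. If $D(x_0)=0$, then $H^\circ$ has type $A_2$ by Lemma \ref{l:sep}, and $\K^9$ is the sum of three copies of its standard module. Counting multiplicities shows that \eqref{e:cubic} is bijective in nonzero weights.

In characteristic 0, every stable tensor is $Z(S)$-conjugate to its image under the cyclic permutation of $A,B,C$, because this permutation fixes a Cartan subspace pointwise. This is a closed condition on the stable locus over $\Z$, so it holds for all $p$. Thus in type I the group $H$ permutes the three weights of $\Delta$ transitively.

\emph{Rank 4.} Write $e_{3(i-1)+j}=a_i\otimes b_j$, so that $\K^9=A'\otimes B'$. Then $S$ is the product of the diagonal tori of $\SL(A')$ and $\SL(B')$. Let $x_0=\alpha p_3+\beta p_4$. On the nonzero weight spaces, the map $\g_0\to V$ has the following determinants, up to sign:
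\begin{itemize}
\item $\alpha^3+\beta^3$ for the six roots of $\SL(B')$, which have multiplicity 3;
\item $\alpha^3-\beta^3$ for the six roots of $\SL(A')$, which have multiplicity 3;
\item $\alpha$ or $\beta$ for the 36 remaining weights, which have multiplicity 1.
\end{itemize}
The module $V$ has six further nonzero weights, given by the rows and columns of the $3\times3$ array. They form $\Delta\oplus\Delta$. Together with \eqref{e:cubic}, this gives $H^\circ$ and $N$ in types III and IV.

The normalizer of $S$ is monomial, with permutation group $S_3\wr S_2$. The orbits of the diagonal torus on the stable points of $V^S$ are separated by $(\alpha^3,\beta^3)$. The subgroup $(\Z/3)^2$ fixes $x_0$ and permutes the rows and the columns cyclically. The quotient, of order 8, acts on $(\alpha^3,\beta^3)$ as the group of signed permutations, and the exchange of $A'$ and $B'$ changes one sign. So in type III the group $H$ exchanges the two summands of $N$ if and only if $p=2$. It also does so in type IV for $p=2$.

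\emph{Rank 6.} Here $H^\circ=\SL(A)\times\SL(B)\times\SL(C)$. The maps $\mathrm{Hom}(A,B)\to\bigwedge^2A\otimes B$ and their analogues are bijective, which leaves $A\otimes B\otimes C$. The group $H$ permutes $A,B,C$ cyclically. A transposition changes the sign of $\alpha^3$, so it occurs in $H$ only for $p=2$. It preserves each of the 25 classes \cite[Section 8.2]{BGL}. \qed

\section{The orbits of mixed type}\label{s:mixed}

\subsection{Methods}
Let $x_0$ be as in Table \ref{tab:ss}, put $\h=\Lie H$, and let $I$ be the ideal of $O$. Let $\lambda$ be a cocharacter of $H$, and let $m>0$. We denote by $Y$ the set of $x\in x_0+V({>}0)$ such that $f(\lambda(t)x)$ is divisible by $t^m$ for all $f\in I$. In other words, the curve $\lambda(t)x$ has \emph{contact} at least $m$ with $O$. The \emph{leading term} $\ell(x)\in N(m)$ is defined by
\[f(\lambda(t)x)\equiv t^m\,df_{x_0}(\ell(x))\pmod{t^{m+1}}\qquad(f\in I).\]
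The map $\ell$ is $U$-invariant and $Z_H(\lambda)$-equivariant. Taking homogeneous local generators of $I$ as some of the coordinates, we see that $Y$ is an affine space and $\ell$ a coordinate projection. By Lemma \ref{l:sep},
\begin{equation}\label{e:dimY}\dim Y=\dim U-\dim\h({>}0)+\dim N({\ge}m).\end{equation}
For the stratum $\Omega\subset N$ defined by $(\lambda,m)$, put $F_\Omega=\SL(9)\cdot\ell^{-1}(N(m)^{\sst})$.

\begin{proposition}\label{p:rel}
\begin{enumerate}
\item The sets $F_\Omega$ partition the set of $x\notin O$ whose orbit closure contains $O$. Two points of $\ell^{-1}(N(m)^{\sst})$ can be conjugate only under $Z_H(\lambda)U$.
\item If $\Omega$ is a single $H$-orbit, then $F_\Omega$ is a single orbit.
\item Let $n\in N(m)^{\sst}$, and let $j_1$ be the least positive weight of $\h$. Suppose that $\h(j)\cdot n=N(m+j)$ for all $j>0$ other than $j_1$, and that the cokernel at $j_1$ has basis $v$. Then the elements $x_0+n+cv$, $c\in\K$, represent the $U$-orbits in $\ell^{-1}(n)$, each exactly once.
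\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Kempf's theorem \cite{Ke}, the ratio of the contact to $|\lambda|$ attains a maximum over the cocharacters that take $x$ to a limit in $O$. The indivisible optimal cocharacters define one parabolic subgroup and are conjugate under it. So it suffices to prove that, for $x\in Y$ with $n=\ell(x)\ne0$, the cocharacter $\lambda$ is optimal for $x$ if and only if $n\in N(m)^{\sst}$.

Suppose that $n\notin N(m)^{\sst}$. By (S2), a cocharacter $\nu$ of $Z_H(\lambda)$ orthogonal to $\lambda$ contracts $n$. Choose a complement $\tilde N$ to $T_{x_0}O$ that is stable under $\lambda$ and $\nu$. By Lemma \ref{l:sep} we can use $U$, weight by weight, to move $x$ into $x_0+\tilde N({\ge}m)$. For large $a$ the cocharacter $a\lambda+\nu$ then has contact at least $am+1$ and norm $a|\lambda|+O(1/a)$. So $\lambda$ is not optimal.

Now suppose that $n\in N(m)^{\sst}$, and let $\mu$ be optimal for $x$. Two parabolic subgroups share a maximal torus. So, after changing $x$ by an element of $U$, we may assume that $\mu$ commutes with $\lambda$. Then $\lim_{t\to0}\mu(t)x_0$ exists and lies in the closed orbit $Lx_0$. By \cite[Theorem 3.3]{BMRT}, a limit that lies in the orbit of a point is conjugate to it under the unipotent radical of the corresponding parabolic subgroup. So, after conjugating $\mu$, we may assume that $\mu$ lies in $Z_H(\lambda)$.

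Let $m'$ be the least $\mu$-weight of $n$. Choose $f\in I$ with $df_{x_0}(n)\ne0$ that is homogeneous of weight $m$ for $\lambda$ and $m'$ for $\mu$. Then $f(x)\ne0$, so the contact of $\mu$ is at most $m'$. Since $\lambda$ is optimal for $n$, we have $m'/|\mu|\le m/|\lambda|$. Thus $\lambda$ is optimal for $x$.

(2) The set $F_\Omega$ is irreducible, and by \eqref{e:dimY} its dimension is at most $\dim O+\dim\Omega$. Let $\ell(x)=n\in N(m)^{\sst}$. In the deformation of $V$ to the normal bundle of $O$, the curve $(\lambda(t)x,t^m)$ tends to $(x_0,n)$. By semicontinuity, the stabilizer of $x$ has dimension at most $\dim H_n$. So every orbit in $F_\Omega$ has dimension at least $\dim O+\dim\Omega$, and there is only one.

(3) Let $x\in\ell^{-1}(n)$. In weight $i$ we can remove a term of $T_{x_0}O$ by an element of $U$ of weight $i$. We can remove a term of $\h(i-m)\cdot n$ by an element of $U\cap H$. By induction on $i$ we reach $x_0+n+cv$.

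Suppose that $u\in U$ takes $x_0+n+cv$ to $x_0+n+c'v$. Write $u=u'h$ with $h\in U\cap H$, where either $u'=1$ or the lowest term of $u'$, of weight $i$, is not in $\h$. The element $h$ changes nothing in weights below $m+j_1$. So $i\ge m+j_1$ by Lemma \ref{l:sep}. In weight $m+j_1$ we then get $(c'-c)v\in\h(j_1)\cdot n$ in $N$. Hence $c=c'$.
\end{proof}

\subsection{The orbits}

\begin{proof}[Proof of Theorem \ref{t:mixed}]
A submodule of weight zero does not affect the strata or their orbits. The strata of a sum of modules over two commuting factors are the products of strata. By (S3) and Section \ref{s:ss}, the classes are as listed in Section \ref{s:tables}. By Proposition \ref{p:rel} it remains to examine the strata of the three modules.

The strata of $\Delta$ are orbits. The same holds for the strata of $\Sym^3$ other than the cuspidal one, and for them $\h({>}0)\cdot n=N({>}m)$. For $n=x^3+y^2z$ the higher terms are $x^2y$, $xy^2$, $y^3$. The operators $y\partial_x$, $x\partial_z$, $y\partial_z$ send $n$ to $3x^2y$, $xy^2$, $y^3$. So the cuspidal stratum is one orbit if $p\ne3$. If $p=3$, Proposition \ref{p:rel}(3) applies with $v=x^2y$.

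The module $A\otimes B\otimes C$ is $\m_1$ for a Levi subalgebra $\m$ of type $E_6$. If $p\ne3$, its strata are orbits by Lemma \ref{l:rich} and (F1). If $p=3$, Steps 1 and 2 of Section \ref{ss:p3} apply to $\m$, which is a direct summand of $\g$ for $\operatorname{ad}e$. The only support that is not of Levi type is $3A_2$. For it, $Z_H(\lambda)^\circ$ is a torus acting with six independent weights, and there is no cokernel in positive degrees, as in stratum 81. So every stratum is one orbit, except the regular one. There the only cokernel is in degree $j_1=6$, and Proposition \ref{p:rel}(3) applies.

In the exceptional cases, the orbits in $F_\Omega$ are the orbits of $Z_H(\lambda)_n$ on the $c$-line. The identity component of this group is trivial or a torus fixing $v$, so the group acts through a finite quotient.
\end{proof}

\begin{proposition}\label{p:stab}
Outside the families, $R(x_0+n)$ is the quotient of $H_n$ by its unipotent radical. In a family, $R(x_0+n+cv)$ is the subgroup of $Z_H(\lambda)_n$ that fixes $c$.
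\end{proposition}

\begin{proof}
Let $p\ne3$. The Jordan components of $x_0$ in $\g$ lie in $V$. By (S4), the nilpotent component can be contracted to $0$ in the $G_0$-centralizer of the semisimple one. Since $O$ is closed, $x_0$ is semisimple in $\g$. So we may lift $n$ to the centralizer of $x_0$. Then $x_0+n$ is a Jordan decomposition, and its stabilizer is $H_n$.

Let $p=3$. The linear maps used in the proof of Proposition \ref{p:rel}(3) are surjective, except along $v$. So the stabilizer maps onto $Z_H(\lambda)_n$, or onto the subgroup fixing $c$. Solving weight by weight shows that the kernel is an affine space, hence a connected unipotent group.
\end{proof}

\section{Galois cohomology}\label{s:galois}

\begin{proof}[Proof of Theorem B]
Since $\Ho^1(k,\SL_9)=1$, the orbits of $k$-points in the orbit of $x$ correspond to the first Galois cohomology of the stabilizer \cite[I.5.4]{Se}. Over a perfect field, dividing by the unipotent radical does not change this set \cite[Lemme 1.13]{Sa}.

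The strata are defined over the prime field. So are the orbits outside the families, since the two orbits in a stratum have different dimensions. They have points over the prime field, by Lang's theorem if $p>0$ and by \cite{VE} if $p=0$. In a family we choose $e$ and $v$ over $\F_3$. Then the orbit of $e+cv$ is Galois-stable if and only if $c\in k$. This proves (1). Assertion (2) follows from Springer's theorem and its corollaries \cite[III.2.4]{Se}.

For (3), each Frobenius-stable orbit contributes the number of Frobenius conjugacy classes of $K(x)$. If $q\equiv2\pmod3$, the factors $\mu_3$ and $\mu_9$ contribute nothing. After removing them, \cite[Table 1]{BGL} has 27 groups of order 2, seven groups $S_3$ and one group $S_5$. All automorphisms of these groups are inner. So for $p\ne2,3$ the number is
\[102+27+7\cdot2+6=149.\]
For $p=2$, six groups of order 2 disappear and six orbits appear, so the number is again 149. For $p=3$, stratum 17 loses one class and stratum 21 gains one orbit. In addition, each $c\in\F_q^\times$ gives two orbits in stratum 4 and one in each of the other eight families.
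\end{proof}

\begin{remark}
The following count by hand is a check on the tables. It is not used in any proof, and we omit its details. For $k=\F_2$ we find 21 stable orbits, and $28$, $16$, $17$, $44$, $74$ semisimple or mixed orbits of types I to V. With the 149 nilpotent orbits this makes 349, the number found by computer in \cite{BL} and \cite{HP}.
\end{remark}

\end{document}
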